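# Containment and Rewritability of Ontology-Mediated Queries with Transitive Roles

Claude

*Autonomous unpublished manuscript*

## Abstract

Containment and first-order rewritability are the basic static analysis problems for ontology-mediated queries. For expressive description logics, the known decision procedures require the query to avoid transitive roles. We remove this restriction. Both problems are 2NExpTime-complete for $\mathcal{SHI}$ and unions of conjunctive queries over arbitrary roles, and they remain so for unions of conjunctive two-way regular path queries. The upper bounds hold for all frontier-guarded disjunctive existential rules with regular path atoms. The proof combines cluster-based model surgery with structural Ramsey theory. As an application, one can decide whether a given ontology-mediated query over $\mathcal S$ has the same answers over finite and over arbitrary models.

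## 1 Introduction

An *ontology-mediated query* (OMQ) consists of an ontology, a data signature, and a database query. It returns the tuples that satisfy the query in every model of the ontology and the data. Two questions underlie the static analysis of OMQs. *Containment* asks whether the answers to one OMQ are always among the answers to another, possibly with a different ontology (Bienvenu, Lutz, and Wolter 2012). *FO-rewritability* asks whether an OMQ can be replaced by a first-order query over the data alone.

For ontologies with disjunction, both questions are approached through constraint satisfaction. Bienvenu et al. (2014) translate $\mathcal{ALC}$ with unions of conjunctive queries (UCQs) into the complement of the logic MMSNP. That logic in turn reduces to homomorphism problems with a finite target, called a *template* (Feder and Vardi 1998). On this basis both problems were shown to be 2NExpTime-complete (Bourhis and Lutz 2016; Feier, Kuusisto, and Lutz 2019).

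The translation extends to $\mathcal{SHI}$ only as long as the query avoids transitive roles and their super-roles. This excludes, for instance, queries about a transitive *part-of* relation. Without the restriction, already the logic $\mathcal S$ yields strictly more OMQs than $\mathcal{ALC}$ (Bienvenu et al. 2014). To our knowledge, decidability of both problems has been open even in this case.

**No finite templates.** Let $t$ be transitive and consider the query $\exists x\, t(x,x)$. It is certain exactly when the data contains a directed $t$-cycle. No finite template describes the acyclic data sets, because a finite graph that receives homomorphisms from all directed paths contains a cycle. Pumping also rules out any description by guessed edge labels and finitely many forbidden patterns.

Now add the rule
$$r(x,y)\to t(x,y)\vee t(y,x).$$
The query becomes certain exactly when the data has a $t$-cycle or an $r$-loop. Indeed, in all other cases we can extend $t$ to a linear order and orient the $r$-edges along it. So a containment between two OMQs may rest on a global order that neither of them mentions, and a decision procedure has to find such arguments.

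**Contribution.** We prove that containment and FO-rewritability are 2NExpTime-complete for every OMQ language between $\mathcal{ALC}$ with UCQs and $\mathcal{SHI}$ with unions of conjunctive two-way regular path queries (UC2RPQs). There is no restriction on the roles in the query.

Our construction resembles the way Gogacz et al. (2026) handle transitive models with a designated finite part. They keep the clusters meeting that part whole, unravel the rest, and bound the depth of the finite part. They then merge elements with homomorphically equivalent neighbourhoods, and show by lifting matches piece by piece that this *blocking* creates no new match.

For us the finite part is the data, and there are two differences. First, we merge tuples of clusters rather than single elements. Second, it is not enough to avoid matches of one query: we must also keep the certain answers of another. We therefore use a Ramsey theorem, which applies because of a depth bound.

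Section 2 introduces a rule language that covers all our OMQs. Section 3 turns models into finite certificates, and Section 4 proves the blocking theorem. Section 5 solves the two problems. Section 6 applies the solution to finite and partially finite models, and Section 7 lists open questions.

**Related work.** The closest result is due to Barsukov, Pinsker, and Rydval (2025). They use Ramsey theory to decide containment and, in their extended version, FO-rewritability for guarded monotone SNP. Our rule language subsumes that logic, which cannot express the example above.

Without ontologies, containment and boundedness of UC2RPQs are decidable (Calvanese et al. 2000; Barceló, Figueira, and Romero 2019). Containment in all models of a single ontology (Calvanese, Ortiz, and Šimkus 2011; Gogacz et al. 2026) is a different problem, which reduces to entailment. Recent work on rules with paths or transitivity concerns query answering (Baget et al. 2026; Feier, Gogacz, and Murlak 2026).

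Several of our tools are borrowed. Recording the small queries true of a tuple goes back to Cherlin, Shelah, and Shi (1999). Linear extensions, and extra vertices for equivalence classes, are standard in structural Ramsey theory (Hubička and Nešetřil 2019). Canonical maps and finite structures of types come from Bodirsky, Pinsker, and Tsankov (2013) and Bodirsky and Mottet (2018). Tolerant polymorphisms come from Larose, Loten, and Tardif (2007) and Bodirsky, Hils, and Martin (2012).

## 2 Preliminaries

**Structures.** Signatures are finite and consist of constants and relation symbols of positive arity. Homomorphisms preserve both, and $\mathcal I\to\mathcal J$ means that a homomorphism exists. An *instance* is a finite non-empty structure. Its *facts* are the atoms $R(\bar a)$ true in it. A *subinstance* is obtained by deleting facts and keeping the domain. We write $[k]$ for $\{1,\dots,k\}$.

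**Queries.** A *path atom* $L(x,y)$ is given by a finite automaton with one initial and one final state. Its transitions are labelled by $r$, $r^-$, $A?$, or $\varepsilon$, with $r$ binary and $A$ unary. In a structure, a transition from $p$ to $q$ gives a *move* from $(d,p)$ to $(e,q)$ if, respectively, $r(d,e)$ holds, $r(e,d)$ holds, $d=e$ and $A(d)$ holds, or $d=e$. The atom $L(d,e)$ holds if a sequence of moves leads from $d$ in the initial state to $e$ in the final state.

A UC2RPQ is a disjunction of existentially quantified conjunctions of relational atoms and path atoms. It is a UCQ if it has no path atoms.

**Description logics.** A *role* is a role name or its inverse. An $\mathcal{SHI}$ TBox consists of role inclusions $r\sqsubseteq s$, transitivity declarations, and concept inclusions, which we take in the usual normal form
$$A_1\sqcap\dots\sqcap A_m\sqsubseteq B_1\sqcup\dots\sqcup B_n,\qquad A\sqsubseteq\exists r.B,\qquad A\sqsubseteq\forall r.B .$$
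The logic $\mathcal S$ has no inverses and no role inclusions. The logic $\mathcal{ALC}$ also lacks transitivity.

An OMQ $Q=(\mathcal T,\Sigma,q)$ consists of a TBox, a set of concept and role names, and a query. A $\Sigma$-ABox is a finite non-empty set of facts over $\Sigma$. A tuple of its individuals is a *certain answer* if it satisfies $q$ in every model of $\mathcal T$ that contains the ABox.

For OMQs with the same $\Sigma$ and arity, $Q_1$ is *contained* in $Q_2$ if on every $\Sigma$-ABox each certain answer to $Q_1$ is one to $Q_2$. An OMQ is *FO-rewritable* if some first-order formula, evaluated in the ABox, always defines its certain answers.

**Programs.** A *rule* is a sentence
$$\forall\bar x\,\big(\varphi\to\exists\bar z_1\,\alpha_1\vee\dots\vee\exists\bar z_m\,\alpha_m\big),\qquad m\ge0,$$
where the body $\varphi$ is a possibly empty conjunction of atoms and each $\alpha_i$ is an atom. Path atoms and constants are allowed on both sides. The *frontier* consists of the variables of $\bar x$ that occur in the head. We require that it has at most one variable or is contained in a relational atom of $\varphi$.

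A *program* $\Pi$ is a finite set of rules with a data signature $\Sigma$ that includes all its constants. Arities are written in unary. Let $\mathrm{Con}(\Pi)$ be the class of $\Sigma$-instances that map homomorphically to a model of $\Pi$, finite or not. The program *accepts* the remaining instances, so its models play the role of countermodels.

> **Containment.** Given programs $\Pi_1,\Pi_2$ with the same data signature, decide whether $\mathrm{Con}(\Pi_2)\subseteq\mathrm{Con}(\Pi_1)$.
>
> **FO-rewritability.** Given a program $\Pi$, decide whether $\mathrm{Con}(\Pi)$ is first-order definable among instances.

Adding an unused constant affects neither problem, so we assume that $\Sigma$ has a constant.

## 3 Clusters and Certificates

Fix a program $\Pi$. We describe $\mathrm{Con}(\Pi)$ by finite objects that can be glued together.

### 3.1 From paths to clusters

Let $\mathit{St}$ be the disjoint union of the state sets of all path atoms in $\Pi$, together with one extra state that has no transitions. A *cluster* of a structure $\mathcal I$ is a strongly connected component of the graph of moves on $\mathcal I\times\mathit{St}$. We rewrite $\Pi$ into a set of rules $\Pi^\sharp$ that speaks about clusters. An element $d$ will be represented by the tuple of the clusters of $(d,p)$ for $p\in\mathit{St}$.

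The signature of $\Pi^\sharp$ has:

- a constant $c_p$ for each constant $c$ and state $p$;
- a symbol $R$ of arity $a\cdot|\mathit{St}|$ for each $a$-ary symbol $R$ of $\Pi$ or $\Sigma$;
- a symbol $\mathrm{El}$ of arity $|\mathit{St}|$;
- a binary symbol $\le$, always interpreted as a preorder.

Atoms with $\le$ are *order atoms*, and the others are *relational*. We call the elements of a structure $M$ over this signature *vertices*, and $\mathit{St}$-indexed tuples of vertices *blocks*. For a term $x$ we write $\mathbf x=(x_p)_{p\in\mathit{St}}$. The structure $M^\flat$ has the blocks in $\mathrm{El}^M$ as its elements, with relations and constants read blockwise.

To translate a rule of $\Pi$, replace each term $x$ by $\mathbf x$, and add $\mathrm{El}(\mathbf x)$ to the body for each universal variable $x$. In the body, replace a path atom $L(x,y)$ with initial state $p$ and final state $q$ by $x_p\le y_q$. Path atoms in the head are kept and evaluated in $M^\flat$.

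Besides the translated rules, $\Pi^\sharp$ contains all rules $R(\mathbf x_1,\dots,\mathbf x_a)\to\mathrm{El}(\mathbf x_i)$ and $\top\to\mathrm{El}(\mathbf c)$. For each transition from $p$ to $q$ labelled $r$, $r^-$, $A?$, or $\varepsilon$, it also contains, respectively,
$$r(\mathbf x,\mathbf y)\to x_p\le y_q,\quad r(\mathbf y,\mathbf x)\to x_p\le y_q,\quad A(\mathbf x)\to x_p\le x_q,\quad \mathrm{El}(\mathbf x)\to x_p\le x_q .$$
Every frontier in $\Pi^\sharp$ is empty or contained in a relational atom of the body.

**Lemma 1.** *If $M\models\Pi^\sharp$, then $M^\flat\models\Pi$. Every model of $\Pi$ is isomorphic to $M^\flat$ for some $M\models\Pi^\sharp$ in which $\le$ is a partial order.*

*Proof.* Let $M\models\Pi^\sharp$. A sequence of moves in $M^\flat$ from $(\mathbf u,p)$ to $(\mathbf v,q)$ forces $u_p\le v_q$. So a match of a body in $M^\flat$ gives a match of the translated body in $M$. The translated head then holds, with witnesses in $\mathrm{El}^M$.

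Given $\mathcal I\models\Pi$, take its clusters as vertices, ordered by reachability. Send each element $d$ to the block of the clusters of $(d,p)$. The extra state makes this map injective. Let $\mathrm{El}$ be its image, and copy the relations and constants along it. Bodies and their translations now have the same matches, and the additional rules hold by construction. ∎

### 3.2 Diagrams

Let $w\ge2$ bound the arities in $\Pi^\sharp$, and let $N\ge1$ bound the number of atoms in its bodies. Both can be taken polynomial in the size of $\Pi$.

A *pattern* over a set $V$ of vertices is a sentence $\exists\bar y\,(\beta_1\wedge\dots\wedge\beta_j)$ with $j\le N$, where the $\beta_i$ are relational or order atoms with arguments in $\bar y$ and $V$. It mentions at most $wN$ vertices. We identify patterns up to renaming variables and dropping unused ones.

For a set $\Lambda$ of patterns over a non-empty $V$, we write $\Lambda\vdash\psi$ for logical consequence, with vertices read as constants and $\le$ as a preorder. Equivalently, $\psi$ holds in the *canonical structure* $M(\Lambda)$. This structure consists of $V$ and one copy of each pattern, with fresh elements for the quantified variables, and with $\le$ closed under reflexivity and transitivity. We write $u\leadsto v$ if $u\le v$ follows from a single member of $\Lambda$.

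**Lemma 2.** *Let $\psi$ be a pattern over $V$ with $\Lambda\vdash\psi$.*

1. *If $\psi$ is a relational atom, it follows from a single member of $\Lambda$. If $\psi$ is $u\le v$, then $u\leadsto^*v$.*
2. *In general, $\psi$ follows from at most $2N$ members of $\Lambda$ and at most $N$ atoms $u\le v$ with $u\leadsto^*v$.*

*Proof.* Every relational atom of $M(\Lambda)$ lies in one copy. Every order atom is witnessed by a path of order atoms from the copies, and this path can change copies only at vertices of $V$. This gives the first item.

For the second, fix a match of $\psi$ in $M(\Lambda)$. For each relational atom, keep a pattern whose copy contains its image. For each order atom, take a witnessing path and keep the patterns whose copies contain its fresh endpoints, if any. If the path meets $V$, also keep $u\le v$, where $u$ and $v$ are its first and last vertices in $V$. The match survives in the canonical structure of what we kept. ∎

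A *diagram* consists of a finite set $V$, an interpretation of the constants in $V$, and a set $\Lambda$ of patterns over $V$ that contains every pattern over $V$ following from it. We denote it simply by $\Lambda$. Vertices named by constants are *root vertices*. The *restriction* $\Lambda|X$ keeps $X$, the root vertices, and the patterns over them. A diagram *extends* each of its restrictions.

Two diagrams can be glued along a part of which they know the same patterns. As in coloured blocking, a match is moved across the seam one piece at a time.

**Lemma 3.** *Let $\Lambda_1,\Lambda_2$ be diagrams on $V_1,V_2$ that interpret the constants identically and agree on $W=V_1\cap V_2$. The closure of $\Lambda_1\cup\Lambda_2$ under $\vdash$ extends both. Each relational atom in it belongs to $\Lambda_1$ or $\Lambda_2$.*

*Proof.* The last claim follows from Lemma 2. For the first, let $M_i=M(\Lambda_i)$, chosen to share only $W$. Then $M(\Lambda_1\cup\Lambda_2)$ is $M_1\cup M_2$ with $\le$ closed under transitivity.

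Consider a shortest chain witnessing an order atom there. Its steps alternate between $M_1$ and $M_2$, so its inner points lie in $W$. A step with both ends in $W$ holds on both sides and could be merged with a neighbouring step. Hence the chain has at most one step on each side.

Take a match of a pattern $\psi$ over $V_1$. Each atom of $\psi$ needs at most one atom of $M_1$ and at most one atom of $M_2$. Conjoin the needed atoms of $M_2$ and quantify their elements outside $W$. The result is a pattern over $W$ that is true in $M_2$. It therefore belongs to $\Lambda_2$, hence to $\Lambda_1$, and so holds in $M_1$. Moving the quantified elements to their witnesses in $M_1$ gives a match of $\psi$ in $M_1$. Thus $\psi\in\Lambda_1$. The other side is symmetric. ∎

### 3.3 From arbitrary models to certificates

We next make sure that the infinite part of a model can be grown back from a diagram. Let $\mathrm{at}(\Lambda)$ be the structure on $V$ formed by the quantifier-free atoms in $\Lambda$.

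A *trigger* of $\Lambda$ is a rule of $\Pi^\sharp$ with an assignment of vertices to its frontier such that the body, with its other variables existentially quantified, belongs to $\Lambda$. A diagram *fulfils* the trigger if its quantifier-free atoms satisfy the head. A set of vertices is *guarded* if it is empty or is the set of arguments of a relational atom in $\Lambda$.

Let $\mathcal G$ be a set of diagrams with at most $w$ non-root vertices, taken up to isomorphism. A diagram is *$\mathcal G$-good* if all its restrictions to guarded sets are in $\mathcal G$. This property is preserved by restriction and by the gluing of Lemma 3. We call $\mathcal G$ *self-supporting* if every trigger of every $\Gamma\in\mathcal G$ is fulfilled in some $\mathcal G$-good extension of $\Gamma$. Unions of self-supporting sets are self-supporting, so there is a largest one. *Good* refers to this largest set.

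**Lemma 4.**

1. *If $M\models\Pi^\sharp$ and $V$ is a finite set of its vertices containing the constants, then the patterns over $V$ true in $M$ form a good diagram.*
2. *If $\Lambda$ is good, then $\mathrm{at}(\Lambda)$ is contained in a model of $\Pi^\sharp$.*
3. *The largest self-supporting set is computable in doubly exponential time.*

*Proof.* (1) The diagrams obtained from $M$ in this way that have at most $w$ non-root vertices form a self-supporting set, because every head is witnessed by a finite part of $M$.

(2) Build a chain of good extensions $\Lambda=\Lambda_0,\Lambda_1,\dots$ as follows. At step $i$, pick a guarded set $X$ and a trigger of $\Lambda_i|X$. Take a good extension of $\Lambda_i|X$ that fulfils it, with all other vertices fresh, and glue it to $\Lambda_i$. Schedule the steps so that every such pair is eventually picked.

Let $M=\bigcup_i\mathrm{at}(\Lambda_i)$. Its relation $\le$ is a preorder. A match of a body in $M$ lies in some $\mathrm{at}(\Lambda_i)$ and sends the frontier into a guarded set $X$. Since $\Lambda_i$ is closed under $\vdash$, the match yields a trigger of $\Lambda_i|X$, which is later fulfilled. So $M\models\Pi^\sharp$.

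(3) Over polynomially many vertices there are exponentially many patterns and doubly exponentially many sets of them. Closure under $\vdash$ can be tested on $M(\Lambda)$ in exponential time. Start with the set $\mathcal G$ of all candidates, and repeatedly delete any $\Gamma$ with a trigger that no $\mathcal G$-good extension fulfils.

It remains to implement this test. For a relational or order atom in the head, it suffices to try extensions by at most $w$ vertices. For a path atom, try each $\mathcal G$-good extension $\Gamma'$ of $\Gamma$ by the two endpoint blocks, and search the following graph.

A node consists of a $\mathcal G$-good extension of $\Gamma'$ by one marked block in $\mathrm{El}$, together with a state. The block may reuse old vertices, and nodes are taken up to isomorphism fixing $\Gamma'$. There is an edge between two nodes if some $\mathcal G$-good extension of $\Gamma'$ by two blocks restricts to them and contains the corresponding move.

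An extension that fulfils the trigger restricts to a path in this graph, from the first endpoint in the initial state to the second in the final state. Conversely, the diagrams along such a path can be glued in sequence by Lemma 3. The graph has doubly exponential size. ∎

**Definition 5.** A *certificate* is a good diagram $\Lambda$ with a linear order $\prec$ on its vertices such that $(u\le v)\in\Lambda$ implies $u\preceq v$. Its *root* is the certificate $\Lambda|\emptyset$. We write $\Lambda^\flat$ for the $\Sigma$-reduct of $\mathrm{at}(\Lambda)^\flat$.

Goodness forces $\mathrm{El}(\mathbf c)\in\Lambda$ for every constant $c$, so $\Lambda^\flat$ is an instance. We identify isomorphic roots, which leaves finitely many.

**Lemma 6.** *An instance $\mathcal A$ is in $\mathrm{Con}(\Pi)$ iff $\mathcal A\to\Lambda^\flat$ for some certificate $\Lambda$. Two certificates with the same root that agree on their common vertices have a common extension on the union of their vertex sets.*

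*Proof.* If $\mathcal A\in\mathrm{Con}(\Pi)$, then by Lemma 1 we have $\mathcal A\to M^\flat$ for a partially ordered $M\models\Pi^\sharp$. Apply Lemma 4(1) to the vertices of the blocks in the image, and choose a linear extension of $\le$. The converse follows from Lemmas 4(2) and 1.

For the second claim, glue by Lemma 3 and take any linear order that extends the two given ones. By Lemma 2(1), it respects the new order atoms. ∎

## 4 Blocking by Types

We now merge all tuples that look alike in certificates. The example in the introduction shows that the result cannot be a template for instances. It is, however, a template for their $k$-tuples. Fix $k\ge4wN^2$.

### 4.1 Types

For a $k$-tuple $\bar a$ and $\sigma\colon[k]\to[k]$, let $\bar a\sigma=(a_{\sigma(1)},\dots,a_{\sigma(k)})$. For an instance $\mathcal A$, the structure $\mathcal A^{[k]}$ has the $k$-tuples of $\mathcal A$ as its elements. It has a unary operation $\bar a\mapsto\bar a\sigma$ for each $\sigma$, and unary relations
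$$U_R=\{\bar a\mid R(a_1,\dots,a_{\mathrm{arity}(R)})\},\qquad U_c=\{\bar a\mid a_1=c\}$$
for the relation symbols $R$ and constants $c$ of $\Sigma$. A finite structure over this signature is a *$k$-template*.

Let $\bar a$ be a $k$-tuple in $\Lambda^\flat$ for a certificate $\Lambda$. Its *type* $\mathrm{tp}(\bar a)$ is the isomorphism class of the restriction of $\Lambda$ to the vertices in $\bar a$, with $\bar a$ marked. The types with root $\theta$ form a $k$-template $D_\theta$. Here $\mathrm{tp}(\bar a)\sigma=\mathrm{tp}(\bar a\sigma)$, and $\mathrm{tp}(\bar a)$ lies in the same unary relations as $\bar a$. Let $D^\Pi$ be the disjoint union of all $D_\theta$. For polynomial $k$, it is computable in doubly exponential time by Lemma 4(3).

Let $\mathrm{Con}_\theta$ be the class of instances that map to $\Lambda^\flat$ for a certificate $\Lambda$ with root $\theta$. By Lemma 6, $\mathrm{Con}(\Pi)=\bigcup_\theta\mathrm{Con}_\theta$.

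**Lemma 7.** *$\mathcal A\in\mathrm{Con}_\theta$ iff $\mathcal A^{[k]}\to D_\theta$. Consequently, $\mathcal A\in\mathrm{Con}(\Pi)$ iff $\mathcal A^{[k]}\to D^\Pi$.*

*Proof.* A homomorphism $h\colon\mathcal A\to\Lambda^\flat$ gives the homomorphism $\bar a\mapsto\mathrm{tp}(h\bar a)$.

Conversely, let $g\colon\mathcal A^{[k]}\to D_\theta$. A *name* is a root vertex or a pair $(a,p)\in\mathcal A\times\mathit{St}$. A tuple $\bar a$ *covers* the root vertices and the names $(a_i,p)$. In $g(\bar a)$, the name $(a_i,p)$ denotes the $p$-th vertex of the $i$-th block. This is unambiguous: if $a_i=a_j$, then $\bar a=\bar a\sigma$ for some $\sigma$ with $\sigma(i)=\sigma(j)$, so the two blocks coincide.

Consider a statement about names, namely an equality, a $\prec$-comparison, or the membership of a pattern. It has the same truth value in $g(\bar a)$ and $g(\bar b)$ whenever both tuples cover its names. If it involves only root vertices, it is decided by $\theta$. Otherwise, list the elements involved in a tuple $\bar a\sigma=\bar b\sigma'$ and use $g(\bar a)\sigma=g(\bar b)\sigma'$.

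Any $k$ names are covered by one tuple, and $k\ge\max(4,2wN)$. So equality of names is an equivalence that respects the other statements, and $\prec$ linearly orders its set $V$ of classes. Let $\Lambda$ be the resulting set of patterns over $V$. The names covered by $\bar a$ induce a copy of $g(\bar a)$. Hence any $k$ vertices lie in a restriction of $\Lambda$ that is a certificate.

In particular, $u\leadsto^*v$ implies $(u\le v)\in\Lambda$, by induction on the number of steps. Now let $\Lambda\vdash\psi$. By Lemma 2(2), $\psi$ follows from members of $\Lambda$ that, together with $\psi$, mention at most $2wN^2+2N+wN\le k$ vertices. Thus $\psi\in\Lambda$, and $\Lambda$ is a diagram. Goodness and compatibility with $\prec$ concern at most $w$ non-root vertices at a time, so $\Lambda$ is a certificate. As $g$ preserves $U_R$ and $U_c$, sending $a$ to the block of the classes of $(a,p)$ is a homomorphism $\mathcal A\to\Lambda^\flat$.

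Finally, the operations connect any two tuples $\bar a,\bar b$ through $(a_1,\dots,a_1)$, $(a_1,b_1,\dots,b_1)$, and $(b_1,\dots,b_1)$. So a homomorphism to $D^\Pi$ lands in a single $D_\theta$. ∎

### 4.2 Bounded depth

A class of finite linearly ordered structures is *Ramsey* if for all members $A,B$ and every $m$ there is a member $C$ with the following property: each $m$-colouring of the copies of $A$ in $C$ is constant on those inside some copy of $B$. The class has *strong amalgamation* if any two members that agree on their intersection are both induced substructures of some member.

A relational structure is *irreducible* if any two distinct elements occur together in a tuple of some relation. A *homomorphism-embedding* is a homomorphism that restricts to an embedding on each irreducible induced substructure.We use the following result of Hubička and Nešetřil (2019, Section 2). It is their theorem on locally finite subclasses, applied to the class of all finite ordered structures, which is Ramsey by Nešetřil and Rödl (1977) and Abramson and Harrington (1978).

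**Theorem 8.** *Let $\mathcal K$ be a class of finite linearly ordered structures over a finite relational signature. Assume that it is closed under isomorphisms and induced substructures and has strong amalgamation. Suppose that for every finite ordered structure $C_0$ there is $n$ such that a finite structure $C$ has an injective homomorphism-embedding into a member of $\mathcal K$ whenever*

- *$C$ has a homomorphism-embedding into $C_0$, and*
- *every induced substructure of $C$ with at most $n$ elements has a homomorphism-embedding into a member of $\mathcal K$.*

*Then $\mathcal K$ is Ramsey.*

The order symbol need not be a linear order in $C$. A path through $C$ can therefore create an order atom between distant vertices. The next proof shows that such paths are short, because clusters have been contracted.

**Lemma 9.** *The certificates with a fixed root $\theta$ form a Ramsey class.*

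*Proof.* View a certificate as an ordered structure on its non-root vertices. For each isomorphism type of certificates with root $\theta$ and $j$ non-root vertices, $1\le j\le wN$, add a $j$-ary relation that holds of the increasing tuples inducing this type. Embeddings of these structures are exactly the embeddings of certificates. The resulting class $\mathcal K$ is closed under induced substructures, and it has strong amalgamation by Lemma 6.

Let $V_\theta$ be the set of root vertices. Given $C_0$, put
$$h=|C_0|,\qquad H=(|V_\theta|+1)(h+1),\qquad n=h(1+2N+NH).$$
Let $C$ satisfy the two conditions of Theorem 8. An irreducible subset $X$ of $C$ embeds in $C_0$. So it is linearly ordered and has at most $h\le n$ elements. It therefore embeds in a member of $\mathcal K$ and describes a certificate $\Lambda_X$ on $X\cup V_\theta$, with $\Lambda_\emptyset=\theta$. Let $\Lambda$ be the union of all $\Lambda_X$, and let $\Lambda^+$ be its closure under $\vdash$.

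*Depth.* The certificate $\Lambda_{\{u\}}$ places each $u\in C$ in one of the $|V_\theta|+1$ gaps around the root vertices. Rank the vertices of $C\cup V_\theta$ by this position, and within a gap by their image in $C_0$. There are at most $H$ ranks, and rank strictly increases along the order of every $\Lambda_X$. Refine the ranking to a linear order $\prec$.

If $u\leadsto v$ in $\Lambda$ and $u\ne v$, then $u\le v$ belongs to some $\Lambda_X$, so $u$ has lower rank than $v$. By Lemma 2(1), $\prec$ respects all order atoms in $\Lambda^+$. Moreover, every $\leadsto$-path without repetitions has fewer than $H$ steps.

*No new patterns.* Let $X$ be irreducible, and let $\psi\in\Lambda^+$ be a pattern over $X\cup V_\theta$. By Lemma 2(2) and the depth bound, $\psi$ follows from at most $2N+NH$ members of $\Lambda$. Each of them belongs to some $\Lambda_Y$. Together with $X$, these sets $Y$ induce a substructure with at most $n$ elements. It has a homomorphism-embedding $e$ into a certificate $\Gamma$. Extend $e$ by the identity on $V_\theta$.

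As $e$ is an embedding on each $Y$, it sends the chosen patterns into $\Gamma$. Consequence is preserved under substituting vertices, so $e(\psi)\in\Gamma$. As $e$ is an embedding on $X$, we get $\psi\in\Lambda_X$. Thus $\Lambda^+|X=\Lambda_X$.

By Lemma 2(1), each guarded set of $\Lambda^+$ is guarded in some $\Lambda_X$. So $\Lambda^+$ is good, and with $\prec$ it is a certificate. The identity on $C$ is an embedding on every irreducible subset. Each tuple in a relation of $C$ spans such a subset, so the identity is also a homomorphism. Theorem 8 now applies. ∎

### 4.3 The blocking theorem

By Lemma 6, some certificate $B_\theta$ with root $\theta$ realises all types in $D_\theta$. Below, a *tuple of* a certificate $C$ is a $k$-tuple in $C^\flat$.

**Lemma 10.** *For all $n,m\ge1$ there is a certificate $C$ with root $\theta$ with the following property. For every $m$-colouring $\chi$ of the $n$-element sequences of tuples of $C$, there are embeddings $e_1,\dots,e_n\colon B_\theta\to C$ and a map $f\colon D_\theta^n\to[m]$ such that*
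$$\chi(e_1\bar a_1,\dots,e_n\bar a_n)=f\big(\mathrm{tp}(\bar a_1),\dots,\mathrm{tp}(\bar a_n)\big)$$
*for all tuples $\bar a_1,\dots,\bar a_n$ of $B_\theta$.*

*Proof.* Finite ordered structures are rigid. So the tuples of a type $\tau$ correspond bijectively to the copies of the certificate underlying $\tau$. For $n=1$, it thus suffices to apply Lemma 9 once for each type, each time with the previous result as $B$.

For $n>1$, take $C'$ for $n-1$ and $m^{|D_\theta|}$ colours. Take $C''$ for sequences of length one, with one colour for each $m$-colouring of the $(n-1)$-element sequences of tuples of $C'$. Let $C$ extend disjoint copies of both over the root.

Colour each tuple $\bar a$ of $C''$ by the function $\chi(\cdot,\dots,\cdot,\bar a)$ restricted to $C'$. This yields $e_n$, on whose image that function depends only on $\mathrm{tp}(\bar a)$. Then colour each sequence from $C'$ by its vector of values, one for each type in the last position. This yields $e_1,\dots,e_{n-1}$. ∎

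**Theorem 11.** *Let $E$ be a $k$-template. Then $\mathcal A^{[k]}\to E$ for all $\mathcal A\in\mathrm{Con}_\theta$ iff $D_\theta\to E$.*

*Proof.* The direction from right to left follows from Lemma 7. For the other, note that $E$ is non-empty, since $B_\theta^\flat\in\mathrm{Con}_\theta$. Take $C$ from Lemma 10 for $n=1$ and $m=|E|$. As $C^\flat\in\mathrm{Con}_\theta$, there is a homomorphism $\chi\colon(C^\flat)^{[k]}\to E$. The lemma gives $e$ and $f$ with $f(\mathrm{tp}(\bar a))=\chi(e\bar a)$ for all tuples $\bar a$ of $B_\theta$. Then
$$f(\mathrm{tp}(\bar a)\sigma)=\chi((e\bar a)\sigma)=\chi(e\bar a)\sigma=f(\mathrm{tp}(\bar a))\sigma .$$
If $\mathrm{tp}(\bar a)$ lies in $U_R$ or $U_c$, then so does $e\bar a$, and hence so does $\chi(e\bar a)$. Every type is realised in $B_\theta$, so $f$ is a homomorphism. ∎

## 5 Containment and Rewritability

### 5.1 Containment

**Theorem 12.** *Containment of programs is in 2NExpTime.*

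*Proof.* Choose a polynomial $k$ that is large enough for both programs. By Lemma 7 and Theorem 11, applied to each root of $\Pi_2$,
$$\mathrm{Con}(\Pi_2)\subseteq\mathrm{Con}(\Pi_1)\quad\text{iff}\quad D^{\Pi_2}\to D^{\Pi_1}.$$
Compute the two templates, guess a map, and check it. ∎

### 5.2 Rewritability

Call a class of instances *$n$-bounded* if it contains an instance whenever it contains all its subinstances with fewer than $n$ facts. The classes $\mathrm{Con}(\Pi)$ and $\mathrm{Con}_\theta$ are closed under homomorphic preimages.

We use the theorem of Rossman (2008): a first-order definable class of finite relational structures that is closed under homomorphisms is definable by an existential positive sentence.

**Lemma 13.** *A class of instances closed under homomorphic preimages is first-order definable iff it is $n$-bounded for some $n\ge2$.*

*Proof.* Suppose it is $n$-bounded. An instance lies outside the class iff it receives a homomorphism from a non-member with fewer than $n$ facts in which every element is a constant or occurs in a fact. There are finitely many such non-members, so this condition is first-order.

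For the converse, split the instances into finitely many cases according to the equalities and facts among the constants. In each case, encode an instance on its remaining elements. Use one relation for each way of filling some, but not all, positions of a relation symbol with constants. The codes of non-members form a first-order class closed under homomorphisms. By Rossman's theorem, every non-member has a subinstance outside the class with boundedly many facts. ∎

Choose a set $\Theta$ of roots with one representative for each inclusion-maximal class $\mathrm{Con}_\theta$. The following reduction follows the treatment of unions of templates by Bienvenu et al. (2014).

**Lemma 14.** *If $\mathrm{Con}(\Pi)$ is $n$-bounded, then so is $\mathrm{Con}_\theta$ for every $\theta\in\Theta$.*

*Proof.* Let $\oplus$ denote disjoint union with the corresponding constants identified. By Lemma 6, $\mathrm{Con}_\theta$ is closed under $\oplus$. For each other $\theta'\in\Theta$, pick a member of $\mathrm{Con}_\theta\setminus\mathrm{Con}_{\theta'}$. Their sum $\mathcal A_0$ lies in $\mathrm{Con}_\theta$ and in none of the other maximal classes. If $\Theta=\{\theta\}$, take any $\mathcal A_0\in\mathrm{Con}_\theta$. In both cases, $\mathcal A\in\mathrm{Con}_\theta$ iff $\mathcal A\oplus\mathcal A_0\in\mathrm{Con}(\Pi)$.

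Suppose that all subinstances $\mathcal A'$ of $\mathcal A$ with fewer than $n$ facts are in $\mathrm{Con}_\theta$. Every subinstance of $\mathcal A\oplus\mathcal A_0$ with fewer than $n$ facts is a subinstance of some such $\mathcal A'\oplus\mathcal A_0$. Hence $\mathcal A\oplus\mathcal A_0\in\mathrm{Con}(\Pi)$, and so $\mathcal A\in\mathrm{Con}_\theta$. ∎

A *polymorphism* of a template $E$ is a homomorphism $f\colon E^n\to E$. It is *idempotent* if $f(x,\dots,x)=x$ for all $x$. For $n\ge2$, it *absorbs into* $U\subseteq E$ if its value lies in $U$ whenever at least $n-1$ of its arguments do. It is *tolerant* if it absorbs into $U_R$ for every relation symbol $R$ of $\Sigma$.

**Lemma 15.** *For $n\ge2$, the class $\mathrm{Con}_\theta$ is $n$-bounded iff $D_\theta$ has a tolerant polymorphism of arity $n$.*

*Proof.* Let $f$ be tolerant. If the class is not $n$-bounded, there is a non-member $\mathcal A$ with at least $n$ facts whose proper subinstances are all members. Pick distinct facts $\alpha_1,\dots,\alpha_n$ and homomorphisms $g_i\colon(\mathcal A-\alpha_i)^{[k]}\to D_\theta$. The map $\bar a\mapsto f(g_1(\bar a),\dots,g_n(\bar a))$ commutes with the operations and preserves each $U_c$. It also preserves each $U_R$, because every fact is missing for at most one $i$. This contradicts Lemma 7.

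Conversely, take $C$ from Lemma 10 for $n$ and $m=|D_\theta|$. Let $\mathcal P$ be the instance on the $n$-th power of the domain of $C^\flat$, with constants interpreted coordinatewise. A fact holds in $\mathcal P$ if it holds in at least $n-1$ coordinates. Any $n-1$ facts of $\mathcal P$ hold in a common coordinate. So every subinstance with fewer than $n$ facts maps to $C^\flat$ by a projection.

By $n$-boundedness and Lemma 7, there is a homomorphism $\chi\colon\mathcal P^{[k]}\to D_\theta$. Read a $k$-tuple of $\mathcal P$ as a sequence of $n$ tuples of $C$, and let $f$ be given by Lemma 10. As in Theorem 11, $f$ is a polymorphism. If at least $n-1$ of the types $\mathrm{tp}(\bar a_i)$ lie in $U_R$, then $(e_1\bar a_1,\dots,e_n\bar a_n)$ lies in the relation $U_R$ of $\mathcal P^{[k]}$. So $f$ is tolerant. ∎

It remains to find a tolerant polymorphism without knowing its arity. Call $U$ *absorbing* in $E$ if some idempotent polymorphism absorbs into it. By a *retract* of $D_\theta$ we mean a substructure $E$ with $D_\theta\to E$.

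**Lemma 16.** *$D_\theta$ has a tolerant polymorphism iff it has a retract in which every non-empty $U_R$ is absorbing.*

*Proof.* Let $f$ be tolerant, and let $E$ be a smallest retract, with $h\colon D_\theta\to E$. The restriction $f'$ of $h\circ f$ to $E^n$ is tolerant. By minimality of $E$, the endomorphism $x\mapsto f'(x,\dots,x)$ is an automorphism. Composing $f'$ with its inverse gives an idempotent tolerant polymorphism.

Conversely, for polymorphisms $f,g$ of arities $n,m$, consider the $nm$-ary polymorphism $f(g(\bar x_1),\dots,g(\bar x_n))$. It absorbs into each $U_R$ into which $f$ or $g$ absorbs. Starting from a binary projection and iterating, we obtain a tolerant polymorphism of $E$. Empty relations impose no condition. Apply $D_\theta\to E$ to each argument to get a tolerant polymorphism of $D_\theta$. ∎

Barto and Bulín (2017) proved that absorption coincides with Jónsson absorption in finite, finitely related algebras. Barto and Kazda (2016) gave a local test for Jónsson absorption in finite idempotent algebras. Applied to the algebra of idempotent polymorphisms, with the operations of $E$ read as binary relations, their results give the following.

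**Theorem 17.** *Let $U$ be a non-empty unary relation of a finite structure $E$ with a finite signature. Then $U$ is absorbing iff for all $a,c,d\in E$ and $b,b'\in U$ there are elements $a=u_0,\dots,u_m=c$ and idempotent ternary polymorphisms $t_1,\dots,t_m$ with*
$$t_i(a,a,c)=u_{i-1},\qquad t_i(a,c,c)=u_i,\qquad t_i(b,d,b')\in U\qquad(1\le i\le m).$$

The $u_i$ can be chosen distinct, so these witnesses have total size polynomial in $|E|$.

**Theorem 18.** *FO-rewritability of programs is in 2NExpTime.*

*Proof.* Compute $D^\Pi$ and guess:

- a set $\Theta'$ of roots;
- for each root $\theta'$, a homomorphism from $D_{\theta'}$ to some $D_\theta$ with $\theta\in\Theta'$;
- for each $\theta\in\Theta'$, a retract of $D_\theta$, a homomorphism into it, and the witnesses of Theorem 17 for all its non-empty relations $U_R$.

All of this has doubly exponential size and can be checked in doubly exponential time.

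If the check succeeds, then $\mathrm{Con}(\Pi)=\bigcup_{\theta\in\Theta'}\mathrm{Con}_\theta$ by Lemma 7. Each of these classes is first-order by Lemmas 16, 15, and 13.

Conversely, let $\mathrm{Con}(\Pi)$ be first-order, and take $\Theta'=\Theta$. Lemma 7 and Theorem 11 provide the homomorphisms. Lemmas 13–16 and Theorem 17 provide the retracts and witnesses. ∎

### 5.3 Back to description logics

Let $Q=(\mathcal T,\Sigma,q)$ have $l$ answer variables. Consider instances with constants $c_1,\dots,c_l$ and a fresh copy $R'$ of each $R\in\Sigma$. A program *captures* $Q$ if it accepts exactly those instances whose facts form an ABox on which the tuple of constants is a certain answer to $Q$.

Containment and FO-rewritability of OMQs coincide with those of programs capturing them. For rewritability, exchange constants with free variables and relativise quantifiers to the elements that occur in facts.

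**Lemma 19.** *For an OMQ with an $\mathcal{SHI}$ TBox and a UC2RPQ, a program capturing it can be computed in polynomial time.*

*Proof.* Let $\sqsubseteq^*$ be the closure of the role inclusions under reflexivity, transitivity, and inverses. Call a role transitive if it or its inverse is declared so. For each role $r$, put
$$L_r=\bigcup_{s\sqsubseteq^*r}s\ \ \cup\bigcup_{t\sqsubseteq^*r,\ t\text{ transitive}}\Big(\bigcup_{s\sqsubseteq^*t}s\Big)^{+}.$$
In any structure, $L_r$ defines the value of $r$ in the least extension that satisfies the role axioms. The program $\Pi_Q$ has the following rules:

- $R'(\bar x)\to R(\bar x)$ and $R'(\bar x)\to\mathrm{Dom}(x_i)$, for $R\in\Sigma$;
- $\bigwedge_iA_i(x)\to\bigvee_jB_j(x)$, $\ A(x)\to\exists y\,(r\cdot B?)(x,y)$, and $A(x)\wedge L_r(x,y)\to B(y)$, for the three kinds of concept inclusions;
- $\varphi\to\bot$ for each disjunct $\varphi$ of $q$, with every role $r$ replaced by $L_r$ and the answer variables replaced by $c_1,\dots,c_l$.

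Finally, add $\mathrm{Dom}(c_1),\dots,\mathrm{Dom}(c_l)$ and $\mathrm{Dom}(z)$, with $z$ fresh, to the body of every rule with an empty head.

Suppose that an instance has no facts, or that some constant occurs in no fact. It then extends to a model: let $\mathrm{Dom}$ hold of the elements in facts, and make all other non-data relations total. In all remaining cases, the added atoms hold in every model that the instance maps to.

In those cases, a countermodel for $Q$ expands to a model of $\Pi_Q$. Conversely, let the instance map to a model of $\Pi_Q$ by $h$. Closing this model under the role axioms gives a model $\mathcal I$ of $\mathcal T$ in which $q$ fails at the constants. To make it contain the ABox, add each individual $a$ as a duplicate of $h(a)$, pulling back all concepts and roles. Duplication preserves $\mathcal{SHI}$ TBoxes. The result maps homomorphically to $\mathcal I$, so $q$ still fails. ∎

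Theorems 12 and 18 and Lemma 19 give the upper bounds in our main result.

**Theorem 20.** *Containment and FO-rewritability are 2NExpTime-complete for OMQs with $\mathcal{SHI}$ TBoxes and UC2RPQs over arbitrary roles. The same holds for every sublanguage that includes $\mathcal{ALC}$ with UCQs, in particular for $\mathcal S$ with UCQs.*

Hardness for $\mathcal{ALC}$ with UCQs is due to Bourhis and Lutz (2016) for containment, and to Feier, Kuusisto, and Lutz (2019) for FO-rewritability.

## 6 An Application to Finite Controllability

For a concept name $F$, let $Q^F$ be the variant of an OMQ $Q$ that considers only models in which $F$ is finite. With $\top\sqsubseteq F$ in the TBox, this is the finite-model semantics. For $\mathcal S$, the answers to $Q$ and $Q^F$ can differ. We show that one can decide whether they ever do.

We use the following result of Gogacz et al. (2026, Section 5). Given an $\mathcal S$ TBox, a single concept assertion, a Boolean UCQ, and $F$, it is decidable whether the UCQ holds in all models with finite $F$. The case of finite models is due to Gogacz, Ibáñez-García, and Murlak (2018).

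**Theorem 21.** *For an OMQ $Q$ with an $\mathcal S$ TBox and a UCQ, one can compute a program that captures $Q^F$. Hence containment and FO-rewritability are decidable for such queries, and it is decidable whether $Q$ and $Q^F$ agree on all ABoxes.*

*Proof.* Replace each $A\sqsubseteq\forall t.B$ with $t$ transitive by $A\sqsubseteq\forall t.B'$, $B'\sqsubseteq\forall t.B'$, and $B'\sqsubseteq B$, for a fresh $B'$. This does not change $Q^F$, and the concept inclusions are now preserved by transitive closure.

Let $n$ be the number of atoms in $q$. Let $\Phi$ be the finite set of conjunctive queries over the symbols of $Q$ with at most $2n$ atoms and no free variable other than $x$. A *profile* is a pair $(\tau,P)$, where $\tau$ is a set of concept names of $Q$ and $P\subseteq\Phi$. It is *feasible* if some model of $\mathcal T$ with finite $F$ has an element that satisfies exactly the concept names in $\tau$ and no query in $\Phi\setminus P$.

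Feasibility is decidable by the cited result. Assert a fresh concept $Z$ of one individual, force $Z$ to have the concept names $\tau$ and no others, and test non-entailment of $\bigvee_{\varphi\in\Phi\setminus P}\exists x\,(Z(x)\wedge\varphi)$.

Extend $\Pi_Q$ by the rule $\mathrm{Dom}(x)\to\bigvee X_{\tau,P}(x)$, where the disjunction ranges over feasible profiles. Add rules saying that $X_{\tau,P}(x)$ implies the concept names in $\tau$, excludes the others, and implies each $\varphi\in P$. For the last kind, use an auxiliary relation on the variables of $\varphi$. Add the $\mathrm{Dom}$ atoms to rules with empty heads as before, so that degenerate instances are again not accepted.

A countermodel with finite $F$ expands to a model of this program. Give each individual its actual profile, which is feasible.

Conversely, let the ABox map by $h$ to a model $\mathcal M$ of the program. For each individual $a$, take a model $\mathcal J_a$ witnessing the feasibility of a profile $(\tau_a,P_a)$ assigned to $h(a)$, and rename the witnessing element to $a$. Choose these models disjoint, and add the role assertions of the ABox to their union.

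Each $a$ has the same concept names as $h(a)$. So the union satisfies the ABox and the concept inclusions. Its transitive closure $\mathcal I$ is therefore a model of $\mathcal T$. As the ABox is finite, $F$ is finite in $\mathcal I$.

Suppose that $q$ has a match in $\mathcal I$ at the given tuple. Witness each role atom by a shortest non-empty path in the union. The models $\mathcal J_a$ are transitive and each meets the ABox in one point. So this path consists of ABox edges, possibly preceded by one edge of some $\mathcal J_a$ and followed by one edge of some $\mathcal J_b$.

The edges and concept atoms used in $\mathcal J_a$ thus form a query in $\Phi$ that holds at $a$. It belongs to $P_a$, so it holds at $h(a)$ in $\mathcal M$. Combining these matches with $h$ gives a match of $q$ at the constants in the transitive closure of $\mathcal M$. This contradicts the rules of $\Pi_Q$.

The decidability claims now follow from Lemma 19 and Theorems 12 and 18. ∎

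## 7 Conclusion

Transitive roles and regular paths in queries do not raise the complexity of containment or FO-rewritability for OMQs. Once clusters are treated as vertices, a finite template of tuple types decides both problems.

Three questions remain open. We do not know whether Datalog-rewritability is decidable for these OMQs, or whether their data complexity has a P/coNP dichotomy. We also do not know the exact complexity of the problems in Section 6, where our translation is too large to give tight bounds.
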